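\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\begin{document}

\title{Heat operator with perturbed multisoliton potential: annihilators and domain of the extended resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended heat operator $L(q)$ is studied for a potential that is the sum of an arbitrary totally nonnegative KPII multisoliton and a real smooth function, of any size, vanishing at infinity. The asymptotic solitons define closed broken lines inscribed in the parabola $q_2=q_1^2$. We prove that $L(q)$ is Fredholm in $L^2(\Rs^2)$ exactly when $q$ is inside the parabola and off these lines. Its kernel and cokernel then have dimensions $\max(w,0)$ and $\max(-w,0)$, where $w$ is the winding number of the lines about $q$. Thus a bounded extended resolvent exists exactly where $w=0$, and we give its kernel. For pure solitons we find all annihilators, including ones that lie outside the polygons known so far. The main tool is an alternative valid for every real smooth bounded potential: $L(q)$ and its adjoint cannot both have a null vector.
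\end{abstract}

\section{Introduction}

The KPII equation
\begin{equation}
(u_{t}-6uu_{x_{1}}+u_{x_{1}x_{1}x_{1}})_{x_{1}}=-3u_{x_{2}x_{2}}
\end{equation}
is integrated by means of the heat operator and its dual,
\begin{equation}
\Lo=-\partial_{x_{2}}+\partial_{x_{1}}^{2}-u(x),\qquad \Lo^{d}=\partial_{x_{2}}+\partial_{x_{1}}^{2}-u(x),\qquad x=(x_1,x_2).
\end{equation}
For small rapidly decaying potentials the scattering theory of $\Lo$ goes back to \cite{ABF,Wick}. Grinevich \cite{Grin} showed that the direct transform stays nonsingular for large real exponentially decaying ones. Line solitons do not decay, and to include them Boiti, Pempinelli, Pogrebkov and Prinari \cite{BPPP2002,BPPP2009} used the extended operator
\begin{equation}
L(q)=e^{-qx}\Lo e^{qx}=-\partial_{x_2}-q_2+(\partial_{x_1}+q_1)^2-u(x),\qquad q\in\Rs^2,\label{Lq}
\end{equation}
where $qx=q_1x_1+q_2x_2$, and its inverse $M(q)$, the extended resolvent. The first question in this approach is for which $q$ the inverse exists. A solution of $\Lo\varphi=0$ with decaying $e^{-qx}\varphi$ is an obstruction, since it gives right annihilators of $L(q)$, with kernels $e^{-qx}\varphi(x)\chi(x')$. Dual solutions give left annihilators in the same way.

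An $(N_a,N_b)$-soliton potential determines $N_a+N_b$ points $Q_n=(\kappa_n,\kappa_n^2)$ of the $q$-plane. Let $\mathcal{P}$ be their convex hull. The case $\min(N_a,N_b)=1$ was settled in \cite{BPPP2009}. Boiti, Pempinelli and Pogrebkov \cite[Theorem 5.4]{BPP2011} then considered all $N_a,N_b$, under the nondegeneracy condition (\ref{zn}) below. They proved that for $N_a<N_b$ each discrete value of the Jost solution gives a right annihilator in a certain polygon contained in $\mathcal{P}$, and they obtained the dual statement for $N_a>N_b$. In \cite{BPP2012} they constructed $M(q)$ outside $\mathcal{P}$ as a tempered distribution. Scattering theory for perturbed multisolitons was developed in \cite{BPP2013,Wu}. To our knowledge, these works leave the interior of $\mathcal{P}$ undecided. They do not say whether the known annihilators are the only ones, how many there are, or whether the resolvent exists anywhere in $\mathcal{P}$. Nor do they say what becomes of the annihilators under a perturbation.

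We answer these questions for all totally nonnegative solitons and all real smooth perturbations that tend to zero at infinity, with no condition on size or rate of decay. Each asymptotic soliton defines an oriented chord $Q_mQ_n$, and the chords form closed broken lines with some winding number $w(q)$. Our main result, Theorem~\ref{main}, states that inside the parabola and off the chords
\begin{equation}
\dim\ker L(q)=\max(w(q),0),\qquad \dim\operatorname{coker} L(q)=\max(-w(q),0),
\end{equation}
and that at all other points $L(q)$ is not Fredholm. The theorem holds in fact for any smooth real potential with finitely many asymptotic rays, whatever their profiles.

In Sec.~2 we introduce such ray potentials and their chords. In Sec.~3 we prove that right and left annihilators never coexist. This is an analogue of Coburn's lemma for Toeplitz operators \cite{Coburn}, and of the transversality theorem of Henry and Angenent for parabolic equations on a bounded interval \cite{Henry,Ang86}. Like the latter it rests on Sturm's principle, but our proof needs no information on the potential at infinity other than boundedness. In Sec.~4 we compute the index. In Sec.~5 we prove the main theorem and derive the kernel of the resolvent. In Sec.~6 we express all annihilators of a pure soliton potential through the Jost solutions and compare the result with \cite{BPP2011}.

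\section{Multisoliton potentials and ray potentials}

\subsection{Main notations}

We keep the notation of \cite{BPP2011}. Let $N_a,N_b\geq1$, $\No=N_a+N_b$, $\kappa_1<\dots<\kappa_{\No}$ and $K_n(x)=\kappa_nx_1+\kappa_n^2x_2=Q_nx$. Let $\Do$ be a real $\No\times N_b$ matrix of rank $N_b$, with rows $\Do_n$, whose maximal minors $\Do(I)$ are nonnegative. Put $F_j=\sum_ne^{K_n}\Do_{nj}$. The soliton potential is
\begin{equation}
u=-2\partial_{x_1}^2\log\tau,\qquad \tau=\Wr(F_1,\dots,F_{N_b})=\sum_{|I|=N_b}f_Ie^{K_I}.\label{tau}
\end{equation}
Here $\Wr$ is the Wronskian in $x_1$, $K_I=\sum_{n\in I}K_n$, and $f_I\geq0$ is $\Do(I)$ times the Vandermonde determinant of the $\kappa_n$, $n\in I$. The weights $p_I=f_Ie^{K_I}/\tau$ add up to one, and they are bounded together with all their derivatives. The Jost solution and the dual Jost solution are
\begin{equation}
\begin{split}
\Phi(x,\bk)&=e^{-i\bk x_1-\bk^2x_2}\sum_Ip_I(x)\prod_{n\in I}(\kappa_n+i\bk),\\
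\Psi(x,\bk)&=e^{i\bk x_1+\bk^2x_2}\sum_Ip_I(x)\prod_{n\in I}(\kappa_n+i\bk)^{-1}.
\end{split}\label{jost}
\end{equation}
They obey $\Lo\Phi=0$ and $\Lo^d\Psi=0$. We write $\Phi_m=\Phi(x,i\kappa_m)$, and $\Psi_m$ for the residue of $\Psi$ at $\bk=i\kappa_m$.

Indices are taken mod $\No$. If $\Do_n\neq0$, let $\pi(n)$ be the first $l$ among $n+1,\dots,n+\No$ such that $\Do_n\in\spn(\Do_{n+1},\dots,\Do_l)$. If $\Do_n=0$, let $\pi(n)=n$. The map $\pi$ is a permutation \cite{Post}. The condition imposed in \cite{BPP2011} is
\begin{equation}
\Do(n,n+1,\dots,n+N_b-1)\neq0\quad\text{for all }n,\label{zn}
\end{equation}
and it gives $\pi(n)=n+N_b$. We do not assume it.

\subsection{Asymptotic rays and chords}

\begin{definition}
A real function $u\in C^\infty(\Rs^2)$ is a ray potential if it is a finite sum
\begin{equation}
u=\sum_ju_j+u',\qquad u_j(x)=\theta(\epsilon_jx_2)U_j(x_1+2c_jx_2).\label{ray}
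\end{equation}
Here $\theta$ is the step function, the pairs $(\epsilon_j,c_j)\in\{\pm1\}\times\Rs$ are distinct, the $U_j$ are real, continuous and vanish at $\pm\infty$, and $u'(x)\to0$ as $x\to\infty$.
\end{definition}

To each eigenvalue $\mu^2>0$ of $\partial_z^2-U_j(z)$ in $L^2(\Rs)$ we assign the chord of the parabola $q_2=q_1^2$ whose ends have abscissas $c_j\pm\mu$. Let $\Gamma_\pm$ be the family of chords with $\epsilon_j=\pm1$, and let $\Gamma$ be the union of all chords. The chord just defined lies on the line $\lambda_j(q)=\mu^2$, where
\begin{equation}
\lambda_j(q)=(q_1-c_j)^2+q_2-q_1^2.
\end{equation}
We say that $q$ is inside the parabola if $q_2>q_1^2$. The chord passes above such a point if and only if $\mu^2>\lambda_j(q)$. Since eigenvalues can accumulate only at zero, the chords are locally finite inside the parabola, and we can set
\begin{equation}
n_\pm(q)=\#\{\text{chords of $\Gamma_\pm$ strictly above $q$}\},\qquad w(q)=n_-(q)-n_+(q).\label{w}
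\end{equation}
Adding to $u$ a real smooth function that vanishes at infinity changes none of these objects. The reflection $u(x)\to u(-x)$ interchanges $\Gamma_+$ and $\Gamma_-$.

The next lemma is essentially the classification of asymptotic solitons in \cite{BC,CK}. We include a proof that allows parallel solitons.

\begin{lemma}\label{soliton}
The potential (\ref{tau}) is a ray potential. The family $\Gamma_-$ consists of the chords $Q_nQ_{\pi(n)}$ with $\pi(n)>n$, and $\Gamma_+$ of those with $\pi(n)<n$, where $1\leq n,\pi(n)\leq\No$.
\end{lemma}

\textsl{Proof.\/} Fix a unit vector $y$. Let $\tau_y$ be the sum of those nonzero terms of (\ref{tau}) for which $K_I(y)$ is largest, and let $u_y=-2\partial_{x_1}^2\log\tau_y$. The function $-u/2$ is the variance of $\sum_{n\in I}\kappa_n$ with respect to the weights $p_I$. Hence $u-u_y\to0$ when $x\to\infty$ and $x/|x|\to y$.

Group the indices into levels according to the value of $K_n(y)$. A level has at most two elements, and $\{m,n\}$ is a level exactly when $y_1+(\kappa_m+\kappa_n)y_2=0$. Let $g_j$ be the part of $F_j$ on the highest level present in it. Column operations on $\Do$ only multiply $\tau$ by a constant, so by Gaussian elimination we may assume the $g_j$ linearly independent. Taking the leading term of $\tau(x+sy)$ as $s\to+\infty$, we get $\tau_y=\Wr(g_1,\dots,g_{N_b})$. If two of the $g_j$ are on the level $\{m,n\}$, we can take them to be $e^{K_m}$ and $e^{K_n}$. So each $g_j$ can be taken to be an exponential, or a binomial $e^{K_m}+de^{K_n}$, $d\neq0$, that is alone on its level.

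Let $m<n$ form a level and let $J$ be the set of indices on higher levels. The coefficients of the $g_j$ on this level span the space of pairs $(\Do_m\xi,\Do_n\xi)$, where $\xi$ obeys $\Do_l\xi=0$ for $l\in J$. Thus a binomial occurs exactly when $\Do_m$ and $\Do_n$ are nonzero and proportional modulo $\spn(\Do_l,\,l\in J)$. For $y_2<0$ the set $J$ consists of the indices between $m$ and $n$, and the condition means $\pi(m)=n$. For $y_2>0$ it consists of the indices outside $[m,n]$, and the condition means $\pi(n)=m$.

If there is no binomial, then $u_y=0$. Otherwise $y_1+2cy_2=0$ for some $c$, and the binomials have parameters $c\pm\mu_i$ with distinct $\mu_i>0$. We remove the exponentials one at a time by the identity $\Wr(e^{K_l},g,\dots)=e^{K_l}\Wr((\partial_{x_1}-\kappa_l)g,\dots)$. This gives $u_y=U(z)$, where $z=x_1+2cx_2$ and
\[
U=-2(\log\Delta)'',\qquad \Delta=\Wr(b_1,\dots,b_r),\qquad b_i=e^{-\mu_iz}+d_ie^{\mu_iz},\quad d_i\neq0.
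\]
As $\tau_y$ has no zeros, neither has $\Delta$, and $U$ decays exponentially. By Crum's formula \cite{Crum}, $Y_\mu=\Wr(b_1,\dots,b_r,e^{\mu z})/\Delta$ solves $Y''-UY=\mu^2Y$. Moreover, $e^{-\mu z}Y_\mu\to\prod_i(\mu\mp\mu_i)$ as $z\to\pm\infty$. So for $\mu>0$ it is the solution that decays at $-\infty$. It grows at $+\infty$ unless $\mu=\mu_i$, in which case $d_iY_{\mu_i}=-Y_{-\mu_i}$ decays. The positive eigenvalues are therefore exactly the $\mu_i^2$.

Take these finitely many profiles as the $U_j$ in (\ref{ray}). Then $u-\sum_ju_j$ tends to zero along every sequence $x\to\infty$ with a limiting direction, and so it vanishes at infinity. $\blacksquare$

Orient each chord from $Q_{\pi(n)}$ to $Q_n$. Since $\pi$ is a permutation, the chords form closed broken lines. Counting their crossings with the vertical half-line above $q$, we see that for a soliton, perturbed or not, $w(q)$ is their total winding number about $q\notin\Gamma$.

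\subsection{The extended operator}

Let $\Ho$ be the Hilbert space of $v\in L^2(\Rs^2)$ with $v_{x_2},v_{x_1x_1}\in L^2(\Rs^2)$. If $v\in\Ho$, then $v$ is bounded, $v_{x_1}\in L^2$, and $x_2\mapsto v(\cdot,x_2)$ is a continuous map into $L^2(\Rs)$ that vanishes at $\pm\infty$. All this follows by the Fourier transform.

We shall need different weights in the two half-planes. For two points $q^\pm=(q_1,q_2^\pm)$ with the same abscissa, and for a bounded potential, put
\begin{equation}
\ell(x)=q^\pm x\quad\text{for }\pm x_2\geq0,\qquad L(q^-,q^+)=e^{-\ell}\Lo e^{\ell}:\ \Ho\to L^2(\Rs^2).
\end{equation}
This is the operator (\ref{Lq}) with $q_2$ replaced by $q_2^\pm$ for $\pm x_2>0$, so that $L(q)=L(q,q)$. By the Fourier transform again, if $v$ and the distribution $L(q^-,q^+)v$ are in $L^2$, then $v\in\Ho$. For real $u$, the reflection $x\to-x$ turns the adjoint operator into $L(q^+,q^-)$ with potential $u(-x)$. For real smooth $u$, the kernels of the operator and of its adjoint are thus identified with the following spaces of smooth functions:
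\begin{equation}
\begin{split}
Z(q^-,q^+)&=\{\varphi:\ \Lo\varphi=0,\ e^{-\ell}\varphi\in L^2(\Rs^2)\},\\
Z^d(q^-,q^+)&=\{\psi:\ \Lo^d\psi=0,\ e^{\ell}\psi\in L^2(\Rs^2)\}.
\end{split}
\end{equation}
Both are spanned by real functions. For $q^\pm=q$ we write $Z(q)$ and $Z^d(q)$. These are the spaces that generate the right and the left annihilators.

\section{Solutions and dual solutions}

In this section $u$ is any real, smooth, bounded function on the plane. For a smooth Jordan curve $C$, oriented anticlockwise, $\wind_Cf$ is the winding number of a complex function $f$ without zeros on $C$. The first lemma is a form of Sturm's principle that zeros of a solution can disappear but cannot be created.

\begin{lemma}\label{sturm}
Let $\varphi$ and $\psi$ be real, $\Lo\varphi=0$ and $\Lo^d\psi=0$. Then
\[
\wind_C(\varphi+i\varphi_{x_1})\leq0,\qquad \wind_C(\psi-i\psi_{x_1})\leq0,
\]
whenever these numbers are defined.
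\end{lemma}

\textsl{Proof.\/} Take a horizontal line below $C$, and let $h$ solve the Cauchy problem for $\Lo h=0$ with $h=1$ on this line. Above the line $h$ is smooth and positive. The ratio $\rho=\varphi/h$ obeys
\begin{equation}
\rho_{x_2}=\rho_{x_1x_1}+2b\rho_{x_1},\qquad b=h_{x_1}/h.\label{rho}
\end{equation}
The functions $\rho+i(\rho_{x_1}+sb\rho)$, $0\leq s\leq1$, all have the same zeros, and for $s=1$ we get $(\varphi+i\varphi_{x_1})/h$. So the first winding number equals $\wind_C(\rho-a+i\rho_{x_1})$ for all small real $a$. By Sard's theorem we can choose $a$ to be a regular value of $\rho$. At a zero of $\rho-a+i\rho_{x_1}$ we then have $\rho_{x_1}=0$, $\rho_{x_2}\neq0$ and, by (\ref{rho}), $\rho_{x_1x_1}=\rho_{x_2}$. The Jacobian of $(\rho,\rho_{x_1})$ at this point is
\[
\rho_{x_1}\rho_{x_1x_2}-\rho_{x_2}\rho_{x_1x_1}=-\rho_{x_2}^2<0.
\]
Hence the winding number is minus the number of zeros inside $C$. The second inequality is the first one applied to $\psi(-x)$ and $u(-x)$, since $x\to-x$ preserves orientation. $\blacksquare$

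The equations for $\varphi$ and $\psi$ imply $(\varphi\psi)_{x_2}=(\varphi_{x_1}\psi-\varphi\psi_{x_1})_{x_1}$. So there is a smooth real function $\omega$ on the plane, familiar from binary Darboux transformations, such that
\begin{equation}
\omega_{x_1}=\varphi\psi,\qquad \omega_{x_2}=\varphi_{x_1}\psi-\varphi\psi_{x_1}.\label{omega}
\end{equation}

\begin{lemma}\label{level}
There is no smooth Jordan curve on which $\omega$ is constant and $\nabla\omega\neq0$.
\end{lemma}

\textsl{Proof.\/} Let $C$ be such a curve. The gradient is a nonvanishing normal field on it, so $\wind_C(\omega_{x_1}+i\omega_{x_2})=1$. By (\ref{omega}), neither of the pairs $(\varphi,\varphi_{x_1})$ and $(\psi,\psi_{x_1})$ vanishes at a point of $C$. Therefore
\[
(\varphi+is\varphi_{x_1})(\psi-is\psi_{x_1})=\omega_{x_1}+s^2\varphi_{x_1}\psi_{x_1}+is\,\omega_{x_2}
\]
has no zeros on $C$ for $s>0$. It follows that $\omega_{x_1}+s^2\varphi_{x_1}\psi_{x_1}+i\omega_{x_2}$ has no zeros on $C$ for $0\leq s\leq1$. Comparing $s=0$ with $s=1$, we get
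\[
1=\wind_C(\varphi+i\varphi_{x_1})+\wind_C(\psi-i\psi_{x_1}),
\]
which contradicts Lemma~\ref{sturm}. $\blacksquare$

We also use the following theorem of Angenent \cite[Theorem A]{Ang88}. Let $u$ be bounded, and let a real solution of $\Lo\varphi=0$ in an open horizontal strip be $O(e^{Cx_1^2})$ and not identically zero. Then its zeros on each horizontal line of the strip form a discrete set. By reflection the same is true for dual solutions.

\begin{theorem}\label{alternative}
For every real, smooth, bounded potential and all $q^\pm=(q_1,q_2^\pm)$, at least one of the spaces $Z(q^-,q^+)$ and $Z^d(q^-,q^+)$ is zero.
\end{theorem}

\textsl{Proof.\/} Suppose that $\varphi$ and $\psi$ are nonzero real elements of these spaces. Then $v=e^{-\ell}\varphi$ and $\tilde v=e^{\ell}\psi$ belong to $\Ho$, and
\[
\omega_{x_1}=v\tilde v,\qquad \omega_{x_2}=v_{x_1}\tilde v-v\tilde v_{x_1}+2q_1v\tilde v\in L^1(\Rs^2).
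\]
The map $x_2\mapsto(v\tilde v)(\cdot,x_2)$ is continuous into $L^1(\Rs)$ and vanishes at $\pm\infty$. In particular, the limits $\omega_\pm(x_2)$ of $\omega$ as $x_1\to\pm\infty$ exist. The difference $\omega(x_1,x_2)-\omega(x_1,x_2')$ is integrable in $x_1$, so $\omega_+$ and $\omega_-$ are constants. They are equal, because $\omega_+-\omega_-=\int v\tilde v\,dx_1\to0$ as $x_2\to\infty$. We normalize them to zero. Then
\[
|\omega(x)|\leq\int_{|s|\geq|x_1|}|(v\tilde v)(s,x_2)|\,ds.
\]
The right side tends to zero as $|x_2|\to\infty$, uniformly in $x_1$. It also tends to zero as $|x_1|\to\infty$, uniformly in $x_2$, because the functions $(v\tilde v)(\cdot,x_2)$ form a precompact set in $L^1(\Rs)$. Thus $\omega$ vanishes at infinity.

If $\omega\not\equiv0$, then by Sard's theorem it takes a nonzero regular value. The corresponding level set is a nonempty compact one-dimensional manifold, which Lemma~\ref{level} forbids. Hence $\omega\equiv0$ and $\varphi\psi\equiv0$. But $v$ and $\tilde v$ are bounded, so Angenent's theorem applies to both $\varphi$ and $\psi$ in a wide enough strip. Their product cannot vanish identically there. $\blacksquare$

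\section{Index of the extended operator}

From now on $u$ is a ray potential. In this section the points $q^\pm$ are inside the parabola, and $L=L(q^-,q^+)$. The index of an evolution operator is in general a difference of dimensions of unstable spaces, see \cite{Palmer,LPS}. Here the rays move apart and there is no limiting equation as $x_2\to\pm\infty$, so we treat them one at a time.

Let $L_0$ be the operator with zero potential and let $\delta=\min(q_2^-,q_2^+)-q_1^2>0$. Both $L_0$ and its adjoint have real part at most $-\delta$, so $L_0$ is invertible. Its inverse $M_0$ is the retarded Green's function of the free heat operator multiplied by $e^{\ell(x')-\ell(x)}$. Hence
\begin{equation}
|M_0(x,x')|\leq g(x-x'),\qquad g(x)=\frac{\theta(x_2)}{\sqrt{4\pi x_2}}\,e^{-\delta x_2-(x_1+2q_1x_2)^2/(4x_2)}\in L^1(\Rs^2).\label{M0}
\end{equation}

\begin{lemma}\label{oneray}
Let $\epsilon_j=\pm1$. The operator $L_j=L_0-u_j$ is Fredholm if and only if $q^\pm$ lies on no chord of the $j$-th ray. Its index is then $\mp r$, where $r$ is the number of chords of this ray above $q^\pm$.
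\end{lemma}

\textsl{Proof.\/} Passing to the adjoint and reflecting reduces the case $\epsilon_j=1$ to $\epsilon_j=-1$, which we consider. In the variables $z=x_1+2c_jx_2$ and $x_2$, the operator is $-\partial_{x_2}+S$ for $x_2<0$ and $-\partial_{x_2}+S_0$ for $x_2>0$, where
\[
S=(\partial_z+p)^2-U_j-\lambda_j(q^-),\qquad S_0=(\partial_z+p)^2-\lambda_j(q^+),\qquad p=q_1-c_j.
\]
Both operators generate analytic semigroups in $L^2(\Rs)$. Since $\lambda_j(q^\pm)\geq p^2+\delta$, we have $\|e^{tS_0}\|\leq e^{-\delta t}$.

For $\operatorname{Re}\zeta>p^2$ the operator $(\partial_z+p)^2-U_j-\zeta:H^2(\Rs)\to L^2(\Rs)$ is a compact perturbation of an invertible one, and it is invertible for large $\zeta$. So the spectrum of $(\partial_z+p)^2-U_j$ in this half-plane consists of isolated eigenvalues. The eigenfunctions are $e^{-pz}Y$, where $Y''-U_jY=\zeta Y$. Since $U_j\to0$, Perron's theorem \cite[Ch.~IV]{Coppel} gives, for each nonzero solution and at each end of the line,
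\[
|Y|+|Y'|=\exp\bigl(\pm|z|\operatorname{Re}\sqrt\zeta+o(|z|)\bigr)
\]
with one of the two signs. As $\operatorname{Re}\sqrt\zeta>|p|$, we have $e^{-pz}Y\in H^2$ if and only if $Y\in H^2$. The eigenvalues in the half-plane are therefore the eigenvalues $\mu^2>p^2$ of $\partial_z^2-U_j$. They are algebraically simple, because $Y$ can be taken real, $e^{pz}Y$ is the adjoint eigenfunction, and $\int Y^2dz\neq0$.

Suppose that no $\mu^2$ equals $\lambda_j(q^-)$. Then the spectral projector $P$ of $S$ for the right half-plane has rank $r$, and $e^{tS}(1-P)$ decays exponentially as $t\to+\infty$. For $f\in L^2$, the square integrable solutions of $L_jv=f$ in the half-plane $x_2<0$ are
\[
v(x_2)=e^{x_2S}\xi-\int_{-\infty}^{x_2}e^{(x_2-t)S}(1-P)f(t)\,dt+\int_{x_2}^0e^{(x_2-t)S}Pf(t)\,dt,\qquad \xi=P\xi.
\]
Each of them has a unique continuation to $x_2>0$, which is square integrable by the bound on $e^{tS_0}$. So $L_j$ is onto and its kernel has dimension $r$.

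Suppose that $\mu^2=\lambda_j(q^-)$, with eigenfunction $Y$. Take a nonzero $\chi\in C_0^\infty(-2,-1)$ and put $v_R=R^{-1/2}\chi(x_2/R)e^{-pz}Y(z)$. As $R\to\infty$, these functions keep their $L^2$ norm and tend weakly to zero in $\Ho$, while $L_jv_R\to0$. So $L_j$ is not Fredholm. $\blacksquare$

\begin{lemma}\label{index}
The operator $L(q^-,q^+)$ is Fredholm if and only if $q^-$ lies on no chord of $\Gamma_-$ and $q^+$ on no chord of $\Gamma_+$. Its index is then $n_-(q^-)-n_+(q^+)$.
\end{lemma}

\textsl{Proof.\/} We first show that $u'M_0$ and $u_jM_0u_k$, $j\neq k$, are compact in $L^2$. By (\ref{M0}) and Young's inequality, $M_0$ is a norm limit of operators with bounded kernels supported in sets $|x-x'|\leq R$. The functions $u'$ and $U_j$ are uniform limits of bounded functions with compact support. After these approximations, $u_j$ and $u_k$ are supported in half-strips with different directions, and the points of one within distance $R$ of the other form a bounded set. The approximating operators thus have bounded kernels with compact support, and they are Hilbert--Schmidt.

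Consequently, modulo compact operators,
\[
LM_0=I-\sum_ju_jM_0-u'M_0\equiv\prod_j(I-u_jM_0)=\prod_j(L_jM_0),
\]
and the factors commute. A product of commuting elements of the Calkin algebra is invertible if and only if each factor is, and then the indices add. It remains to apply Lemma~\ref{oneray}. $\blacksquare$

\section{Annihilators and extended resolvent}

\begin{lemma}\label{two}
Let $q^\pm$ be inside the parabola and off the chords of $\Gamma_\pm$, respectively, and let $\iota=n_-(q^-)-n_+(q^+)$. Then
\[
\dim Z(q^-,q^+)=\max(\iota,0),\qquad \dim Z^d(q^-,q^+)=\max(-\iota,0).
\]
Moreover, there is $\varepsilon>0$ such that every solution of $\Lo\varphi=0$ with $e^{-\ell-\varepsilon|x|}\varphi\in L^2$ obeys $e^{-\ell}\varphi=O(e^{-\varepsilon|x|})$. The same holds for dual solutions with $-\ell$ in place of $\ell$.
\end{lemma}

\textsl{Proof.\/} The dimensions differ by $\iota$ by Lemma~\ref{index}, and one of them is zero by Theorem~\ref{alternative}.

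Let $\langle x\rangle=(1+|x|^2)^{1/2}$. The operators $e^{s\langle x\rangle}Le^{-s\langle x\rangle}:\Ho\to L^2$ depend continuously on $s$ in norm. At $s=0$ the operator is Fredholm and is injective or surjective. These properties are stable, so the dimension of the kernel is constant for $|s|\leq\varepsilon$. By the interior estimates for the heat operator, summed over unit squares, this kernel is identified with the space of solutions such that $e^{s\langle x\rangle-\ell}\varphi\in L^2$. These spaces are nested and have equal dimensions, so they coincide. Thus $e^{\varepsilon\langle x\rangle-\ell}\varphi$ lies in $\Ho$ and is bounded. The dual statement follows by reflection. $\blacksquare$

To write the resolvent, let $G_{\rm ret}(x,x')$ be the retarded Green's function of $\Lo$. It vanishes for $x_2<x_2'$, and for $x_2>x_2'$ it is minus the fundamental solution of the Cauchy problem. Let $E(q)$ be the space of solutions with $e^{-qx}\varphi\in L^2(\{x_2<t\})$ for every $t$. Let $E^d(q)$ be the space of dual solutions with $e^{qx}\psi\in L^2(\{x_2>t\})$ for every $t$. The pairing
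\begin{equation}
\langle\psi,\varphi\rangle=\int\psi(x)\varphi(x)\,dx_1\label{pair}
\end{equation}
between these spaces does not depend on $x_2$.

\begin{theorem}\label{main}
Let $u$ be a ray potential, for instance any potential (\ref{tau}) plus any real smooth function vanishing at infinity.
\begin{enumerate}
\item The operator $L(q)$ is Fredholm if and only if $q_2>q_1^2$ and $q\notin\Gamma$.
\item For such $q$,
\begin{equation}
\dim Z(q)=\max(w(q),0),\qquad \dim Z^d(q)=\max(-w(q),0).\label{dim}
\end{equation}
Every solution with bounded $e^{-qx}\varphi$ lies in $Z(q)$, and for $\varphi\in Z(q)$ the function $e^{-qx}\varphi$ decays exponentially. The same holds for $e^{qx}\psi$ and $Z^d(q)$. Both spaces are constant in each connected component of $\{q_2>q_1^2\}\setminus\Gamma$.
\item The extended resolvent exists as a bounded operator in $L^2(\Rs^2)$ if and only if $q_2>q_1^2$, $q\notin\Gamma$ and $w(q)=0$. In this case $E(q)$ and $E^d(q)$ have dimension $r=n_\pm(q)$ and the pairing (\ref{pair}) is nondegenerate. For bases with $\langle\psi_i,\varphi_j\rangle=\delta_{ij}$,
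\begin{equation}
M(x,x';q)=e^{-q(x-x')}\Bigl(G_{\rm ret}(x,x')+\sum_{j=1}^r\varphi_j(x)\psi_j(x')\Bigr).\label{M}
\end{equation}
\end{enumerate}
\end{theorem}

\textsl{Proof.\/} Inside the parabola, statement 1 is Lemma~\ref{index}. If $q_2\leq q_1^2$, put $\xi_1=(q_1^2-q_2)^{1/2}$ and $\xi_2=2q_1\xi_1$. Then $e^{i\xi x}$ is annihilated by the operator with zero potential. Cut it off smoothly, on the scale $R$, to the disc of radius $R$ centered at $(R^2,0)$, and normalize it in $L^2$. On these discs $u\to0$ uniformly as $R\to\infty$. We get a weakly null family with $L(q)v_R\to0$, so $L(q)$ is not Fredholm.

Statement 2 is Lemma~\ref{two} with $q^\pm=q$, except for its last sentence. For that, exponential decay gives $Z(q)\subset Z(q')$ for $q'$ near $q$, and the dimensions are equal. The same applies to $Z^d$.

The criterion in statement 3 follows from statements 1 and 2. For $\varphi\in E(q)$, the energy inequality shows that the $L^2(\Rs)$ norm of $e^{-q_1x_1}\varphi(\cdot,x_2)$ grows at most as $\exp((q_1^2+\sup|u|)x_2)$ for $x_2\to+\infty$. So $E(q)=Z(q,q^+)$ for large $q_2^+$. Such a point $q^+$ is above all chords, and Lemma~\ref{two} gives $\dim E(q)=n_-(q)$. By reflection, $\dim E^d(q)=n_+(q)$.

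Let $L(q)$ be invertible and $f\in C_0^\infty(\Rs^2)$. The functions $V=e^{qx}M(q)(e^{-qx}f)$ and $V_0=G_{\rm ret}f$ both solve $\Lo V=f$, so $\varphi=V-V_0\in E(q)$. Take $\psi\in E^d(q)$. The $x_2$-derivatives of $\int\psi V\,dx_1$ and $\int\psi V_0\,dx_1$ both equal $-\int\psi f\,dx_1$. Above the support of $f$ the first integral is constant and integrable in $x_2$, so it is zero there. The second vanishes below the support, so above it it equals $-\int\psi f\,d^2x$. Hence
\begin{equation}
\langle\psi,\varphi\rangle=\int\psi f\,d^2x.\label{pf}
\end{equation}
Since $f$ is arbitrary, no nonzero $\psi$ is orthogonal to $E(q)$. The dimensions are equal, so the pairing is nondegenerate. Now (\ref{pf}) gives $\varphi=\sum_j\varphi_j\int\psi_jf\,d^2x$, which is (\ref{M}). $\blacksquare$

The count extends to the chords. Let $k_\pm(q)$ be the number of chords of $\Gamma_\pm$ through $q$, and keep definition (\ref{w}).

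\begin{corollary}\label{chords}
Let $q$ be any point inside the parabola. The solutions for which $e^{-qx}\varphi$ decays exponentially form a space of dimension $\max(w(q)-k_+(q),0)$. Those for which $e^{-qx}\varphi=O(e^{\varepsilon|x|})$ for every $\varepsilon>0$ form a space of dimension $\max(w(q)+k_-(q),0)$.
\end{corollary}

\textsl{Proof.\/} Take $q_2^\pm=q_2\mp\eta$, so that $e^{-\ell}=e^{-qx+\eta|x_2|}$. The number $\iota$ of Lemma~\ref{two} equals $w-k_+$ for small $\eta>0$ and $w+k_-$ for small $\eta<0$. The spaces $Z(q^-,q^+)$ are nested, so for small $\eta\neq0$ they depend only on the sign of $\eta$. By the second part of Lemma~\ref{two}, they are the two spaces in the statement. $\blacksquare$

\section{Annihilators of pure soliton potentials}

\subsection{Discrete values of the Jost solutions}

Let $u$ be given by (\ref{tau}), and write $\partial=\partial_{x_1}$ and $\Lo_0=-\partial_{x_2}+\partial^2$. Put $W=\spn(\Phi_1,\dots,\Phi_{\No})$. Since all derivatives of $u$ are bounded, every solution obeys the interior estimates
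\begin{equation}
e^{-qx}|\partial^k\varphi(x)|\leq C_{k,q}\,\|e^{-qx'}\varphi(x')\|_{L^2(|x'-x|<1)}.\label{interior}
\end{equation}
We use the standard Darboux operator
\[
Ag=\frac{\Wr(F_1,\dots,F_{N_b},g)}{\tau}=\sum_Ip_I\prod_{n\in I}(\partial-\kappa_n)g.
\]
It is monic of order $N_b$, and its coefficients are bounded with all their derivatives. By (\ref{jost}), $\Phi(x,\bk)=(-1)^{N_b}Ae^{-i\bk x_1-\bk^2x_2}$, so $\Lo A=A\Lo_0$. A combination $\sum c_m\Phi_m$ vanishes on a horizontal line exactly when $c$ is in the column space of $\Do$. Thus $\dim W=N_a$, also after restriction to any horizontal line.

\begin{lemma}\label{complete}
We have $Z(q)\subset W$ for all $q\in\Rs^2$, and $E(q)\subset W$ for $q_2>q_1^2$.
\end{lemma}

\textsl{Proof.\/} The operator $\prod_{n=1}^{\No}(\partial-\kappa_n)$ annihilates the $F_j$. So it equals $BA$, where $B$ is monic of order $N_a$. The coefficients of $B$ are differential polynomials in those of $A$, hence bounded. Since $BA$ commutes with $\Lo_0$, we get $(\Lo_0B-B\Lo)A=0$ and so $\Lo_0B=B\Lo$.

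Let $\varphi$ be in $Z(q)$ or in $E(q)$. Then $\Lo_0B\varphi=0$, and by (\ref{interior}) the function $e^{-qx}B\varphi$ is square integrable in the plane or in the half-planes $x_2<t$, respectively. Its Fourier transform in $x_1$ has the form $a(\xi)\exp\bigl(((q_1+i\xi)^2-q_2)x_2\bigr)$. This exponential is never square integrable in $x_2$ on the line, and for $q_2>q_1^2$ it is not square integrable at $-\infty$. Hence $B\varphi=0$.

On each horizontal line the kernel of $B$ is the restriction of $W$, because $B\Phi_m=0$ and the dimensions agree. So $\varphi$ is a combination of a basis of $W$ with coefficients depending on $x_2$. The equation $\Lo\varphi=0$ makes them constant. $\blacksquare$

The growth of any element of $W$ can be found uniformly on the plane. For nonzero $\varphi\in W$, let $\mathcal{T}(\varphi)$ be the family of sets $T\subset\{1,\dots,\No\}$ such that $\varphi\notin\spn(\Phi_m,\,m\notin T)$. This family contains the full set but not the empty one, and it is closed under passing to larger sets. Put
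\[
K_\varphi(x)=\max_{T\in\mathcal{T}(\varphi)}\ \min_{m\in T}K_m(x),\qquad \|\varphi\|_x=\sum_{k=0}^{N_a-1}|\partial^k\varphi(x)|.
\]

\begin{lemma}\label{growth}
There is $C>0$ such that $C^{-1}e^{K_\varphi(x)}\leq\|\varphi\|_x\leq Ce^{K_\varphi(x)}$ for all $x\in\Rs^2$.
\end{lemma}

\textsl{Proof.\/} The set $\{m:K_m(x)>K_\varphi(x)\}$ is not in $\mathcal{T}(\varphi)$. So $\varphi$ is a combination of those $\Phi_m$ for which $K_m(x)\leq K_\varphi(x)$. Only finitely many index sets occur, and we fix one combination for each. Since $\partial^k\Phi_m=O(e^{K_m})$, the upper bound follows.

For the lower bound fix $x$ and write $\varphi=(-1)^{N_b}Ag$, where $g=\sum c_me^{K_m}$. As $\tau(x)\neq0$, we can add to $g$ a combination of the $F_j$ so that $\partial^kg(x)=0$ for $k<N_b$. The derivative $\partial^k(Ag)$ equals $\partial^{N_b+k}g$ plus lower derivatives of $g$ with bounded coefficients. By induction, $|\partial^kg(x)|\leq C\|\varphi\|_x$ for all $k<\No$. Inverting the Vandermonde matrix, we get
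\[
\varphi=\sum_mc_m\Phi_m,\qquad |c_m|e^{K_m(x)}\leq C\|\varphi\|_x,
\]
with $C$ independent of $x$. For each $T\in\mathcal{T}(\varphi)$ fix a linear functional $\alpha_T$ on $W$ with $\alpha_T(\varphi)=1$ and $\alpha_T(\Phi_m)=0$ for $m\notin T$. Then
\[
1=\sum_{m\in T}c_m\alpha_T(\Phi_m)\leq C'\|\varphi\|_x\max_{m\in T}e^{-K_m(x)},
\]
which gives the lower bound. $\blacksquare$

For a nonzero $y\in\Rs^2$ and a nonzero $\varphi\in W$, define
\[
W(q,y)=\spn\{\Phi_m:\ (Q_m-q)y<0\},\qquad \Pi(\varphi)=\bigcap_{T\in\mathcal{T}(\varphi)}\conv\{Q_m:\ m\in T\}.
\]

\begin{theorem}\label{pure}
Let $u$ be any potential (\ref{tau}) and $q\in\Rs^2$.
\begin{enumerate}
\item For nonzero $\varphi\in W$, the function $e^{-qx}\varphi$ is bounded if and only if $q\in\Pi(\varphi)$. It is square integrable if and only if $q$ is an interior point of $\Pi(\varphi)$, and then it decays exponentially.
\item We have $Z(q)=\bigcap_{y\neq0}W(q,y)$. This space has dimension $\max(w(q)-k_+(q),0)$ if $q_2>q_1^2$, and it is zero otherwise.
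\item For $q_2>q_1^2$ we have $E(q)=\bigcap_{y\neq0,\ y_2\leq0}W(q,y)$.
\end{enumerate}
\end{theorem}

\textsl{Proof.\/} The function $K_\varphi$ is Lipschitz and positively homogeneous. By (\ref{interior}) and Lemma~\ref{growth}, $e^{-qx}\varphi$ is bounded exactly when $K_\varphi(y)\leq qy$ for all $y$. If it is square integrable, then $e^{-qx}\|\varphi\|_x\to0$ at infinity, so $K_\varphi(y)<qy$ for all $y\neq0$. This inequality in turn implies exponential decay. By the separation theorem, $\min_{m\in T}(Q_m-q)y\leq0$ holds for all $y$ exactly when $q\in\conv\{Q_m:m\in T\}$. The inequality is strict for all $y\neq0$ exactly when $q$ is an interior point. This proves statement 1.

Next, $K_\varphi(y)<qy$ means that the set $\{m:K_m(y)\geq qy\}$ is not in $\mathcal{T}(\varphi)$, that is, $\varphi\in W(q,y)$. With Lemma~\ref{complete} this gives the formula for $Z(q)$. Its dimension follows from statement 1, Corollary~\ref{chords} and the inclusion $\Pi(\varphi)\subset\mathcal{P}$. The same argument, restricted to directions with $y_2\leq0$, gives statement 3. $\blacksquare$

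The function $u(-x)$ is again a potential of the form (\ref{tau}), with $N_a$ and $N_b$ interchanged. The discrete values of its Jost solution are nonzero multiples of the $\Psi_m(-x)$, see \cite[Sec.~4]{BPP2011}. So $Z^d(q)$ and $E^d(q)$ are given by the same intersections with $\Psi_m$ in place of $\Phi_m$, and $\dim Z^d(q)=\max(-w(q)-k_-(q),0)$ inside the parabola. In particular, the finite sum in (\ref{M}) is bilinear in the $\Phi_m$ and $\Psi_m$.

\subsection{Special cases}

Theorem 5.4 of \cite{BPP2011} concerns the functions $\varphi=\Phi_m$ under condition (\ref{zn}). For the same class of solitons we obtain the following.

\begin{corollary}
Let $u$ be a soliton potential obeying (\ref{zn}), plus any real smooth function vanishing at infinity. Let $q$ be inside the parabola and off the chords $Q_kQ_{k+N_a}$. Then $L(q)$ is surjective if $N_a<N_b$, injective with closed range if $N_a>N_b$, and invertible if $N_a=N_b$.
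\end{corollary}

\textsl{Proof.\/} By reflection it is enough to show that $w(q)\geq0$ for $N_a\leq N_b$. Close the parabola by a point at infinity, so that the $Q_n$ divide it into $\No$ elementary arcs. Let the $k$-th cap be the open region between the chord $Q_kQ_{k+N_a}$ and the $N_a$ elementary arcs that lead from $Q_k$ to $Q_{k+N_a}$. For $k\leq N_b$ the chord belongs to $\Gamma_+$ and the cap is below it. For $k>N_b$ the chord belongs to $\Gamma_-$ and the cap is on its other side. The number of caps containing $q$ is therefore $n_++(N_a-n_-)=N_a-w(q)$. Two caps with a common point have an elementary arc in common. By Katona's lemma \cite{Katona}, on a cycle of length $\No\geq2N_a$ at most $N_a$ intervals of length $N_a$ can meet pairwise. Hence $w(q)\geq0$. $\blacksquare$

Thus for $N_a=N_b$ the resolvent exists in the whole interior of $\mathcal{P}$, except on $N_a$ diagonals. We end with two examples of annihilators that are not covered by \cite{BPP2011}.

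First, let $N_a=3$ and $N_b=4$, let all maximal minors of $\Do$ be positive, and take
\[
(\kappa_1,\dots,\kappa_7)=(-6,-2,-1,1,2,6,7),\qquad q=(0,5).
\]
The line $Q_mQ_n$ meets the axis $q_1=0$ at height $-\kappa_m\kappa_n$. For the chords $Q_1Q_5$, $Q_2Q_6$, $Q_3Q_7$ of $\Gamma_-$ the heights are $12,12,7$. For the chords $Q_1Q_4$, $Q_2Q_5$, $Q_3Q_6$, $Q_4Q_7$ of $\Gamma_+$ they are $6,4,6,-7$. So $w(q)=3-2=1$. Taking $y=(\pm5,1)$ in Theorem~\ref{pure}, and using that any three of the $\Phi_m$ are independent, we find
\[
Z(q)=\spn(\Phi_2,\Phi_3)\cap\spn(\Phi_4,\Phi_5).
\]
This line contains no $\Phi_m$. Hence $L(q)$ has an annihilator, although $q$ lies in none of the polygons of \cite{BPP2011}.

Second, let $N_a=N_b=2$ and let $\Do$ have rows $(1,0)$, $(1,0)$, $(1,1)$, $(0,1)$, so that (\ref{zn}) fails. Then $\pi$ is the cycle $1\to2\to4\to3\to1$. Let $X$ be the intersection of $Q_1Q_3$ and $Q_2Q_4$. We have $w=1$ in the triangle $Q_3Q_4X$ and $w=-1$ in the triangle $Q_1Q_2X$. So one potential, with $N_a=N_b$, has right annihilators in one region and left annihilators in another.

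\section{Concluding remarks}

By Theorem~\ref{main}, the number of annihilators off the chords and the domain of the bounded resolvent depend only on the asymptotic rays. For solitons they depend only on the $\kappa_n$ and on $\pi$. No real smooth perturbation $u'$ vanishing at infinity changes them. In particular, wherever the soliton resolvent $M$ is bounded, the equation
\[
\widetilde M=M+Mu'\widetilde M
\]
for the perturbed resolvent has a unique bounded solution, with no small norm assumption. For a pure soliton with $w(q)\neq0$, $q\notin\Gamma$, the null vectors are Schwartz functions, so no two-sided inverse exists even among tempered kernels.

On the chords, on the parabola and outside it, we have shown that $L(q)$ has no bounded inverse. This does not exclude a tempered one, such as the kernel constructed outside the parabola in \cite{BPP2012}. We have not studied such kernels or the Jost solutions of the perturbed operator.

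\end{document}
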